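\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\p}{\partial}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Cat}{\operatorname{Cat}}

\newcommand{\rt}[1]{Theorem~\ref{T:#1}}
\newcommand{\rp}[1]{Proposition~\ref{P:#1}}
\newcommand{\rl}[1]{Lemma~\ref{L:#1}}
\newcommand{\rc}[1]{Corollary~\ref{C:#1}}
\newcommand{\re}[1]{(\ref{e:#1})}

\begin{document}

\title{Rainbow facets and vertex-minimal maps of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda(n,d)$ be the least number of vertices of a triangulated
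$n$-sphere that admits a simplicial map of degree $d$ to the boundary of the
$(n+1)$-simplex. We show that $\lambda(3,d)=5\sqrt{d/2}+O(1)$. We also find
$\lambda(n,d)$ exactly for every $d\geq 2$ in all sufficiently high
dimensions: if $r$ is the least integer with
$\binom{r}{\lfloor r/2\rfloor}\geq d$, then $\lambda(n,d)=n+r+3$ for
$n\geq r-1$. Both lower bounds come from an inequality for the number of
rainbow facets of a vertex-colored sphere. The matching three-dimensional
examples are built from a periodic sequence of diagonal flips on a torus.
\end{abstract}

\maketitle

\section*{Introduction}

A coloring of the vertices of a triangulated $n$-sphere in $n+2$ colors is
the same thing as a simplicial map to the boundary of the $(n+1)$-simplex, so
it has a degree. The problem is to find the least number of vertices
$\lambda(n,d)$ needed to realize a given degree $d\geq 1$. Clearly
$\lambda(1,d)=3d$. Madahar and Sarkaria \cite{MS} solved the problem for
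$n=2$, where $\lambda(2,d)=2d+2$ for $d\geq 3$. Higher dimensions were taken
up by Musin \cite{Mu} and, for non-degenerate maps, by Basak, Gupta, and
Trivedi \cite{BGT}. Apolonskaya and Musin \cite{AM} proved that
$\lambda(n,d)=n+d+3$ for $d=2,3,4$ and $n\geq d-1$. Ryabichev \cite{R} showed
that for fixed $n$ the order of growth of $\lambda(n,d)$ is
$d^{1/\lceil n/2\rceil}$. Wang \cite{W} gave upper bounds logarithmic in $d$ in
high dimensions and reduced the high-dimensional problem, for each value of
the number of vertices minus the dimension, to a single dimension. (We quote
\cite{W} from the account in \cite{BW}.) The exact values in high dimensions
are now known for $d\leq 10$, by \cite{W} and the recent paper of Bear and
Wang \cite{BW}.

Call a facet of a colored sphere rainbow if its vertices have distinct colors.
A coloring of degree $d$ has at least $(n+2)d$ rainbow facets. We bound the
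number of rainbow facets in terms of the sizes of the color classes
(\rt{rainbow}). The proof applies the hard Lefschetz theorem for spheres to a
subcomplex, following a method of Kalai \cite{K}. As a consequence we
determine $\lambda(n,d)$ in high dimensions for every $d\geq 2$: if $r$ is the
least integer with $\binom{r}{\lfloor r/2\rfloor}\geq d$, then
$$\lambda(n,d)=n+r+3\quad\text{for all }\ n\geq r-1$$
(\rt{stable}). Here the new part is the lower bound, and the examples are Bier
spheres.

The second part of the paper treats dimension three, the first dimension not
covered by \cite{MS}. We prove that
$$\lambda(3,d)=5\sqrt{d/2}+O(1)$$
(\rt{three}). Equivalently, the largest degree on $N$ vertices is
$\frac{2}{25}N^2+O(N)$. This is twice what one gets from the periodic
coloring of a cyclic $4$-polytope. To reach it, almost every two vertices of
different colors must be joined by an edge, and almost all rainbow facets must
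be mapped with the same orientation. We obtain such spheres by repeating a
sequence of ten diagonal flips on a torus. The Chinese remainder theorem
guarantees that no edge is created twice.

For fixed $n\geq 4$ and large $d$ we do not determine the leading constant of
$\lambda(n,d)$. In the last section we give a lower bound for it in terms of
Catalan numbers. This bound is sharp for $n\leq 3$.

\section{Rainbow facets}

\subsection{Colorings and degree}

Links in a triangulated sphere need not be spheres, so it is convenient to work
in a larger class. A {\it homology $n$-sphere} is a finite $n$-dimensional
simplicial complex $K$ such that the link of every face with $j$ vertices,
$0\leq j\leq n+1$, has the integral homology of $S^{n-j}$. Every triangulation
of $S^n$ is a homology $n$-sphere, and the link of a vertex in a homology
$n$-sphere is a homology $(n-1)$-sphere.

\begin{Def}
A {\it coloring} of a homology $n$-sphere $K$ is a map $\phi$ from its vertices
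to $\{0,\dots,n+1\}$. Adjacent vertices may have the same color. A face is
{\it rainbow} if $\phi$ is injective on it.
\end{Def}

Let $\Delta$ be the simplex with vertices $0,\dots,n+1$. A coloring defines a
simplicial map $K\to\p\Delta$. We fix orientations of $K$ and $\p\Delta$ and
write $\deg\phi$ for the degree of this map. A rainbow facet is mapped
bijectively to a facet of $\p\Delta$. Its {\it sign} is $1$ if the orientation
is preserved and $-1$ otherwise. For every color $j$ we have
\begin{equation}\label{e:degree}
\deg\phi=\text{the sum of the signs of the rainbow facets that omit the
color }j.
\end{equation}
In particular, there are at least $(n+2)|\deg\phi|$ rainbow facets, and all
colors are used if $\deg\phi\neq 0$. Reversing the orientation of $K$ changes
the sign of the degree, so only $|\deg\phi|$ will matter.

\begin{Lemma}\label{L:basic}
Let $\phi$ be a coloring of a homology $n$-sphere $K$, where $n\geq 1$.
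\begin{enumerate}
\item If two rainbow facets have $n$ common vertices and omit different
colors, then they have the same sign.
\item If a vertex $v$ is the only vertex of its color, then the induced
coloring of $\lk v$ by the other $n+1$ colors has degree $\pm\deg\phi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The two facets induce opposite orientations on their common face. So do
their images, which are two distinct facets of $\p\Delta$.

(2) Apply \re{degree} with a color $j\neq\phi(v)$. The facets in the sum are
the cones with apex $v$ over the rainbow facets of $\lk v$ that omit $j$. The
orientations of $K$ and $\p\Delta$ induce orientations of $\lk v$ and
$\lk\phi(v)$, for which the signs agree.
\end{proof}

\subsection{Face rings}

Let $\kk$ be an infinite field of characteristic two. For a simplicial complex
$\Gamma$ we denote by $\kk[\Gamma]$ its face ring. We use the following
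standard facts (see \cite{S}, Chapters II and III). If $\dim\Gamma=n$, then
$n+1$ generic linear forms $\theta_0,\dots,\theta_n$ are a system of parameters
of $\kk[\Gamma]$. The rank of $\kk[\Gamma]$ as a module over
$\kk[\theta_0,\dots,\theta_n]$ is the number $f_n(\Gamma)$ of $n$-dimensional
faces. The rank does not exceed the minimal number of generators, and hence
\begin{equation}\label{e:mult}
f_n(\Gamma)\leq\dim_\kk\kk[\Gamma]/(\theta_0,\dots,\theta_n).
\end{equation}

We also need the hard Lefschetz theorem for spheres, due to Adiprasito \cite{A}
and to Papadakis and Petrotou \cite{PP}. For a published proof see Karu and
Xiao \cite{KX}.

\begin{Th}\cite{A,PP,KX}\label{T:HL}
Let $K$ be a homology $n$-sphere, let $\theta_0,\dots,\theta_n,\omega$ be
generic linear forms in $\kk[K]$, and put
$R=\kk[K]/(\theta_0,\dots,\theta_n)$. Then the multiplication by
$\omega^{n+1-2j}$ is an isomorphism $R_j\to R_{n+1-j}$ for
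$0\leq j\leq (n+1)/2$.
\end{Th}

\subsection{The number of rainbow facets}

Let $e_i$ denote the $i$-th elementary symmetric polynomial. All our lower
bounds for $\lambda(n,d)$ follow from the next inequality.

\begin{Th}\label{T:rainbow}
Let $\phi$ be a coloring of a homology $n$-sphere $K$ with $m_j+1\geq 1$
vertices of color $j$, for $0\leq j\leq n+1$. Then $K$ has at most
$$\sum_{0\leq i<(n+2)/2}(n+2-2i)\,e_i(m_0,\dots,m_{n+1})$$
rainbow facets. Consequently,
\begin{equation}\label{e:bound}
|\deg\phi|\leq\sum_{0\leq i<(n+2)/2}\Big(1-\frac{2i}{n+2}\Big)\,
e_i(m_0,\dots,m_{n+1}).
\end{equation}
\end{Th}

\begin{proof}
Let $J$ be the join of the $n+2$ color classes, that is, the complex of all
sets of vertices with distinct colors. Then $\Gamma=K\cap J$ is the complex of
rainbow faces of $K$. We may assume that $\dim\Gamma=n$. Choose generic linear
forms $\theta_0,\dots,\theta_n,\omega$ in the variables indexed by the
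vertices. Let $R$, $P$, and $Q$ be the quotients of $\kk[K]$, $\kk[J]$, and
$\kk[\Gamma]$ by $(\theta_0,\dots,\theta_n)$. The graded ring $Q$ is a quotient
of both $R$ and $P$.

The ring $\kk[J]$ is a tensor product of $n+2$ Cohen--Macaulay rings of
dimension one, with Hilbert series $(1+m_jt)/(1-t)$. Hence it is
Cohen--Macaulay of dimension $n+2$, and $\theta_0,\dots,\theta_n$ is a regular
sequence in it. The Hilbert series of $P$ is therefore
$\prod_j(1+m_jt)/(1-t)$. Writing $e_i$ for $e_i(m_0,\dots,m_{n+1})$, we get
$$\dim Q_j\leq\dim P_j=e_0+\dots+e_j.$$

By \rt{HL} the multiplication by $\omega^{n+1-2j}$ maps $R_j$ onto $R_{n+1-j}$
for $j\leq(n+1)/2$. It then maps $Q_j$ onto $Q_{n+1-j}$, so
$\dim Q_{n+1-j}\leq\dim Q_j$. Also $Q_j=0$ for $j>n+1$, since this is true
for $R$. Together with \re{mult} this gives
$$f_n(\Gamma)\leq\sum_{j=0}^{n+1}\ \sum_{i=0}^{\min(j,\,n+1-j)}e_i.$$
The term $e_i$ occurs once for each $j$ with $i\leq j\leq n+1-i$, which proves
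the first statement. The second one follows from \re{degree}.
\end{proof}

\begin{Rem}
Passing the surjectivity in the Lefschetz theorem to a subcomplex is the idea
behind Kalai's strong upper bound theorem \cite{K}. Here it is combined with
the embedding of the same subcomplex in the join of the color classes.
\end{Rem}

\begin{Cor}\label{C:three}
A coloring of a triangulated $3$-sphere with $N$ vertices has degree at most
$N(2N-5)/25$.
\end{Cor}

\begin{proof}
We may assume that all colors are used. Then $e_1=N-5$ and
$e_2\leq\frac25(N-5)^2$, so the right-hand side of \re{bound} is at most
$$1+\tfrac35(N-5)+\tfrac2{25}(N-5)^2=\tfrac1{25}N(2N-5).\qedhere$$
\end{proof}

For $N=10$ the bound equals $6$, which is the maximum found by exhaustive
computation in \cite{BW}.

\section{High-dimensional spheres}

In this section we bound the degree in terms of the number of vertices minus
the dimension, and show that the bound is attained. The first step of the proof
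is a reduction of the dimension, as in Wang's stabilization theorem
(\cite{W}, Theorem~6.1).

\begin{Prop}\label{P:binomial}
Let $K$ be a homology $n$-sphere with at most $n+2+k$ vertices, where
$k\geq 1$. Then every coloring $\phi$ of $K$ satisfies
$$|\deg\phi|\leq\binom{k-1}{\lfloor (k-1)/2\rfloor}.$$
\end{Prop}

\begin{proof}
We use induction on $n$. For $n=0$ we have $|\deg\phi|\leq 1$. Let $n\geq 1$
and $\deg\phi\neq 0$. If a vertex $v$ is the only one of its color, then
$\lk v$ has at most $(n-1)+2+k$ vertices, and we are done by \rl{basic}~(2).

Otherwise $m_j\geq 1$ for all $j$, in the notation of \rt{rainbow}. Then
$$n+2\leq m_0+\dots+m_{n+1}\leq k.$$
The number $e_i(m_0,\dots,m_{n+1})$ counts certain $i$-element subsets of a set
of size $m_0+\dots+m_{n+1}$, so it is at most $\binom ki$. Now \re{bound} gives
\begin{align*}
|\deg\phi|&\leq\sum_{0\leq i<k/2}\Big(1-\frac{2i}{k}\Big)\binom ki\\
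&=\sum_{0\leq i<k/2}\left(\binom{k-1}{i}-\binom{k-1}{i-1}\right)
=\binom{k-1}{\lfloor (k-1)/2\rfloor}.\qedhere
\end{align*}
\end{proof}

\begin{Th}\label{T:stable}
Let $d\geq 2$, and let $r$ be the least integer such that
$\binom{r}{\lfloor r/2\rfloor}\geq d$. Then $\lambda(n,d)\geq n+r+3$ for all
$n\geq 1$, and
$$\lambda(n,d)=n+r+3\quad\text{for }\ n\geq r-1.$$
\end{Th}

\begin{proof}
Note that $r\geq 2$. By \rp{binomial} with $k=r$, a sphere with at most
$n+r+2$ vertices has no coloring of degree $d$. This is the lower bound.

First we construct an example with $n=r-1$. Consider the boundary of the
cross-polytope with pairs of opposite vertices $x_j,y_j$, $0\leq j\leq r$, and
give both $x_j$ and $y_j$ the color $j$. The facets are
$$F_S=\{x_j\ |\ j\in S\}\cup\{y_j\ |\ j\notin S\},\qquad
S\subset\{0,\dots,r\}.$$
List the sets $S$ of size at most $\lfloor r/2\rfloor$ in order of
non-decreasing size. For $S\neq\emptyset$, the simplex $F_S$ meets the union of
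the earlier ones in the union of its faces $F_S\setminus\{x_j\}$, $j\in S$,
which is a ball of dimension $r-1$. Hence, for every non-empty initial segment
$\mathcal S$ of the list, the simplices $F_S$, $S\in\mathcal S$, form a
piecewise linear $r$-ball. Its boundary is an $(r-1)$-sphere with at most
$2r+2=n+r+3$ vertices.

Order the vertices of each $F_S$ by color. Then the fundamental chain of the
ball is $\sum_{S\in\mathcal S}(-1)^{|S|}F_S$, and so the degree of the coloring
of its boundary is $\sum_{S\in\mathcal S}(-1)^{|S|}$. This sum equals $1$ for
the shortest segment, equals $\pm\binom{r}{\lfloor r/2\rfloor}$ for the whole
list, and changes by one when a set is added. Thus it equals $\pm d$ for some
$\mathcal S$.

To finish we recall why $\lambda(n+1,d)\leq\lambda(n,d)+1$. Let $v$ be a vertex
of a colored triangulated $n$-sphere $K$, let $K\setminus v$ be the subcomplex
of faces not containing $v$, and let $w$ be a new vertex of a new color. The
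one-point suspension
$$\big(v*(K\setminus v)\big)\cup\big(w*K\big)$$
is a triangulated $(n+1)$-sphere (see \cite{JL}). The link of $w$ in it is $K$,
so it has the same degree as $K$ up to sign, by \rl{basic}~(2).
\end{proof}

By Stirling's formula, $r=\log_2d+\frac12\log_2\log_2d+O(1)$. For $d\leq 10$
the theorem gives the values found in \cite{AM,W,BW}.

\begin{Rem}
The $(r-1)$-spheres in the proof are Bier spheres (see \cite{BPSZ}, and
\cite{Mr} for their description as boundaries of balls). Examples with a
logarithmic number of extra vertices were obtained earlier in \cite{W}. We
include the construction for completeness and claim no novelty for it.
\end{Rem}

\section{Three-dimensional spheres}

We now show that \rc{three} is sharp up to a term linear in $N$. Our sphere
will be a union of two solid tori, one of which is grown a tetrahedron at a
time.

\subsection{Solid tori}

Let $PQR$ and $PQS$ be adjacent triangles of a triangulated surface. The
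{\it flip} $PQ\to RS$ replaces them by $PRS$ and $QRS$. Let $W$ be a
triangulated solid torus. We use two standard ways of enlarging it.
\begin{enumerate}
\item {\it Layering.} If $PQR$ and $PQS$ lie in $\p W$ and $RS$ is not an edge
of $W$, attach the tetrahedron $PQRS$. The boundary changes by the flip
$PQ\to RS$.
\item {\it Renewal of a vertex.} Attach the cone with a new apex $E'$ over the
star of a vertex $E$ in $\p W$. The boundary changes only in that $E$ is
replaced by $E'$.
\end{enumerate}
In both cases we attach a ball that meets $W$ in a disk of $\p W$. So the
result is again a simplicial complex and a solid torus, and the natural
homeomorphism between the old and the new boundary preserves the class of the
meridian.

\begin{Lemma}\label{L:cap}
Let $T$ be a triangulated torus and let $Z'$, $Z''$ be disjoint
non-contractible simple cycles of edges of $T$. Then $T$ bounds a triangulated
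solid torus with meridian $Z'$ and four new vertices, in which every face not
in $T$ contains a new vertex.
\end{Lemma}

\begin{proof}
The cycles divide $T$ into two annuli. Attach cones over $Z'$ and over $Z''$.
Each annulus forms a triangulated $2$-sphere together with these two disks.
Attach a cone over each of the two spheres.
\end{proof}

\subsection{Ten flips}

Take vertices $A_i$, $B_i$, $C_i$, $D_i$, $E_i$, $i\in\Z$, of colors
$0,1,2,3,4$, respectively. Define two commuting permutations of the vertices by
\begin{align*}
\sig&:\ (A_i,B_i,C_i,D_i,E_i)\mapsto(A_{i+1},B_{i+1},C_{i+1},D_{i+1},E_i),\\
\tau&:\ (A_i,B_i,C_i,D_i,E_i)\mapsto(A_{i},B_{i+1},C_{i+2},D_{i+3},E_{i+1}).
\end{align*}
Consider the infinite paths
$$\alpha=\dots B_0A_0B_1A_1\dots,\qquad \beta=\dots D_0C_0D_1C_1\dots,$$
drawn with the indices increasing to the right. For $j=0,2,4$ we triangulate the
hexagon $B_0A_0B_1D_{j+1}C_jD_j$ as follows:
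\begin{align*}
L_0&=\{B_0C_0D_0,\ A_0B_0C_0,\ A_0C_0D_1,\ A_0B_1D_1\},\\
M_0&=\{B_0C_2D_2,\ A_0B_0C_2,\ A_0B_1C_2,\ B_1C_2D_3\},\\
U_0&=\{A_0B_0D_4,\ A_0C_4D_4,\ A_0B_1C_4,\ B_1C_4D_5\}.
\end{align*}
Put $L_i=\sig^iL_0$ and $L=\bigcup_iL_i$, and similarly for $M$ and $U$. Each of
$L$, $M$, $U$ is an infinite strip with boundary $\alpha\cup\beta$, and no two
of them have a common interior edge. In particular, $F=L\cup M$ is a
triangulated infinite cylinder.

The construction rests on the following flips. Next to each flip we list its
tetrahedron.
\begin{equation}\label{e:flips}
\begin{array}{rll@{\qquad}rll}
1.&B_4D_4\to E_0C_4,&B_4C_4D_4E_0;&6.&E_0D_4\to A_0C_4,&A_0C_4D_4E_0;\\
2.&B_4C_4\to E_0A_4,&A_4B_4C_4E_0;&7.&E_0A_0\to B_1C_4,&A_0B_1C_4E_0;\\
3.&A_4C_4\to E_0D_5,&A_4C_4D_5E_0;&8.&E_0C_4\to B_1D_5,&B_1C_4D_5E_0;\\
4.&A_4D_5\to E_0B_5,&A_4B_5D_5E_0;&9.&A_0B_0\to C_2D_4,&A_0B_0C_2D_4;\\
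5.&E_0B_0\to A_0D_4,&A_0B_0D_4E_0;&10.&C_4D_4\to A_0B_2,&A_0B_2C_4D_4.
\end{array}
\end{equation}
All ten tetrahedra are rainbow, and the ten new edges represent each pair of
colors exactly once.

\begin{Def}
Let $G'$ be the cylinder formed by $M$ and by the strip that consists of the
hexagons $U_i$ with $i<0$, the cone with apex $E_0$ over the cycle
$$B_0A_0B_1A_1B_2A_2B_3A_3B_4D_4,$$
and the hexagons $L_i$ with $i\geq 4$. Let $G$ be obtained from $G'$ by the
$\sig^i$-translates of the flips 9 and 10, for all $i<0$.
\end{Def}

The translate of flip 9 uses one triangle of $U_i$ and one of $M_i$. The
translate of flip 10 uses one triangle of $U_i$ and one of $M_{i+2}$. All these
triangles are different, and the new edges are different and do not lie in
$G'$. Hence $G$ is a triangulated cylinder.

\begin{Lemma}\label{L:wave}
The cylinder $G$ has the following properties.
\begin{enumerate}
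\item The flips \re{flips}, performed in this order, transform $G$ into
$\sig G$.
\item Far to the right $G$ coincides with $F$, and far to the left it coincides
with $\tau F$.
\item Every edge of $G$ not containing $E_0$ equals $\sig^s\tau^t\eps$, where
$\eps$ is the new edge of one of the flips 5--10 and $-3\leq t\leq 0$.
\item There are two disjoint infinite simple paths in $G$. One follows
$\tau\alpha$ on the left and $\beta$ on the right, the other follows
$\tau\beta$ on the left and $\alpha$ on the right.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The flips 1--4 absorb the four triangles of $L_4$, one after another, into
the star of $E_0$. The link of $E_0$ becomes
$B_0A_0\dots B_4A_4B_5D_5C_4D_4$. The flips 5--8 remove $B_0$, $D_4$, $A_0$,
$C_4$ from this link and leave behind the four triangles of $U_0$. The link
becomes $B_1A_1\dots A_4B_5D_5$. Thus the flips 1--8 transform $G'$ into
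$\sig G'$. They do not touch the triangles used in passing from $G'$ to $G$, so
they can be performed in $G$. After them, the flips 9 and 10 give $\sig G$.

(2) The first claim is clear. Far to the left $G$ consists of the translates,
by powers of $\sig$, of eight triangles. These are $A_0B_1C_2$ and $B_1C_2D_3$
from $M$, $A_0B_1C_4$ and $B_1C_4D_5$ from $U$, and the triangles $A_0C_2D_4$,
$B_0C_2D_4$, $A_0B_2C_4$, $A_0B_2D_4$ created by the flips 9 and 10. On the
other hand,
\begin{align*}
\tau L_0&=\{B_1C_2D_3,\ A_0B_1C_2,\ A_0C_2D_4,\ A_0B_2D_4\},\\
\tau M_0&=\{B_1C_4D_5,\ A_0B_1C_4,\ A_0B_2C_4,\ B_2C_4D_6\}.
\end{align*}
This is the same list up to powers of $\sig$.

(3) For an edge with colors $i<j\leq 3$, subtract the index of the end of color
$i$ from the index of the end of color $j$. This difference determines the edge
up to a power of $\sig$, and $\tau$ increases it by $j-i$. The differences
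occurring in $G$ are
$$\begin{array}{c|c|c|c|c|c}
AB&BC&CD&AC&BD&AD\\ \hline
0,1,2&0,1,2,3&0,1,2&0,2,4&0,2,4&1,4
\end{array}$$
and the largest one in each column belongs to the corresponding edge $\eps$.

(4) Take the paths
\begin{gather*}
\dots A_{-3}B_{-1}A_{-2}B_0\,D_4C_4D_5C_5\dots,\\
\dots D_1C_0D_2C_1D_3\,B_1A_1B_2A_2\dots.
\end{gather*}
They lie in $G$ because $G$ contains $B_0D_4$, $B_1D_3$, all the edges
$A_iB_{i+1}$ and $C_iD_{i+1}$, the edges $A_iB_i$ and $C_{i+4}D_{i+4}$ for
$i\geq 0$, and the edges $A_iB_{i+2}$ and $C_{i+2}D_{i+4}$ for $i<0$.
\end{proof}

Thus, as the flips are repeated, the vertex $E_0$ travels to the right and
converts $F$ into $\tau F$.

\begin{Rem}
Modulo $\sig$ and $\tau$ the ten tetrahedra form the double cover of
$\p\Delta$ branched along the edges. This is the well-known ideal triangulation
of the complement of the minimally twisted five-chain link (see \cite{MPR}).
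The proof does not use this description.
\end{Rem}

\subsection{A sequence of tori}

Let $m$ be a sufficiently large integer coprime to $6$. For $g=\sig^s\tau^t$
put
$$h(g)=2s+mt.$$
The homomorphism $h$ is onto $\Z$, and its kernel is generated by
$\gamma=\sig^{-m}\tau^2$.

We now join translates of $G$ end to end. Let $Z$ be the cycle
$B_0D_0C_0D_1C_1D_2$ in $F$. It separates the two ends of $F$. The vertices to
the left of it are those with negative index. For $k,t\in\Z$ put
$$s_t=\Big\lceil\frac{k-mt}{2}\Big\rceil,\qquad g_t=\sig^{s_t}\tau^t,\qquad
Z_t=\sig^{\lfloor m/4\rfloor}g_tZ.$$
Then $h(g_t)\in\{k,k+1\}$ and $s_t-s_{t+1}=(m\pm1)/2$. By \rl{wave}~(2), the
cycle $Z_t$ lies far to the right in $g_tG$, where this cylinder coincides with
$\tau^tF$. The cycle $Z_{t+1}$ lies far to the left in $g_tG$, where it
coincides with $\tau^{t+1}F$.

\begin{Def}
The {\it $t$-th piece} is the part of $g_tG$ between $Z_{t+1}$ and $Z_t$. We
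denote by $G_k$ the union of the pieces over all $t\in\Z$.
\end{Def}

In each of the colors $0,\dots,3$, the indices of the vertices of the $t$-th
piece form an interval whose ends lie on $Z_{t+1}$ and $Z_t$. Near $Z_t$ the two
adjacent pieces are the two sides of $Z_t$ in $\tau^tF$. Hence consecutive
pieces meet exactly in their common boundary cycle, other pairs of pieces are
disjoint, and $G_k$ is a triangulated cylinder. It does not change if a cutting
cycle $Z_t$ is moved by $\sig$.

Since $g_{t+2}=\gamma g_t$, the cylinder $G_k$ is invariant under $\gamma$,
which shifts it by two pieces. For large $m$ the non-trivial powers of $\gamma$
move every vertex by a large distance in the graph of $G_k$. Therefore
$T_k=G_k/\langle\gamma\rangle$ is a simplicial complex. It is a torus: $\sig$
preserves the orientation of $F$, so all the maps $\tau:\tau^tF\to\tau^{t+1}F$
have the same effect on the orientations induced from $G_k$, and $\gamma$
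preserves the orientation. The vertices of $T_k$ are
$$A_i\ (i\bmod m),\quad B_i\ (i\bmod m-2),\quad C_i\ (i\bmod m-4),\quad
D_i\ (i\bmod m-6),$$
and two vertices of color $4$. We call an edge {\it ordinary} if it has no end
of color $4$.

When $k$ increases by one, $s_t$ increases by one if $h(g_t)=k$ and stays the
same otherwise. By \rl{wave}~(1), we obtain $G_{k+1}$ from $G_k$ by performing
the $g$-translates of the flips \re{flips} for all $g$ with $h(g)=k$. These
elements $g$ form one coset of $\langle\gamma\rangle$. So $T_{k+1}$ is obtained
from $T_k$ by ten flips, which we call {\it step $k$}.

\begin{Lemma}\label{L:edges}
Suppose that $0\leq k<(m-4)(m-6)-5m$. Then an ordinary edge created at step $k$
does not have the same ends as an edge of $T_0$ or as an edge created at one of
the steps $0,\dots,k-1$.
\end{Lemma}

\begin{proof}
Fix colors $i<j\leq 3$, and let $\eps$ be the new edge in \re{flips} with these
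colors. Note that the edge $g\eps$ determines $g$. By \rl{wave}~(3), every edge
with colors $i,j$ in the $t$-th piece has the form $g_t\sig^s\tau^u\eps$, where
$-3\leq u\leq 0$ and $|s|\leq m/4+O(1)$. Hence, for every integer $k'$, such an
edge of $G_{k'}$ is $g\eps$ with $|h(g)-k'|\leq 5m$. In particular, an edge
$g\eps$ of $G_0$ is absent from $G_{k'}$ for very negative $k'$. So it is
created at a negative step, which means that $h(g)<0$.

Thus the edge created at step $k$ is the image of $g\eps$ with $h(g)=k$, and the
edges to be compared with it are images of edges $g'\eps$ with
$-5m\leq h(g')<k$.

The element $\sig^s\tau^t$ adds $s+jt$ to the index of a vertex of color $j$,
and
$$2(s+jt)\equiv h(\sig^s\tau^t)\pmod{m-2j}.$$
The same holds for the color $i$. If the images of $g\eps$ and $g'\eps$ had the
same ends, then $h(g)-h(g')$ would be divisible by $m-2i$ and by $m-2j$. The
numbers $m$, $m-2$, $m-4$, $m-6$ are pairwise coprime, as $m$ is coprime to
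$6$. So $h(g)-h(g')$ would be divisible by $(m-2i)(m-2j)$. This is impossible,
since $0<h(g)-h(g')<(m-4)(m-6)$.
\end{proof}

\subsection{The sphere}

We can now prove the main result of this section.

\begin{Th}\label{T:three}
There is an absolute constant $c$ such that for all $d\geq 1$
$$5\sqrt{d/2}\ <\ \lambda(3,d)\ \leq\ 5\sqrt{d/2}+c.$$
\end{Th}

\begin{proof}
The lower bound follows from \rc{three}. For the upper bound we may assume that
$d$ is large. Put $\ell=\lceil d/2\rceil$, and let $m$ be the least integer
coprime to $6$ with $m\geq\sqrt\ell+15$. Then $m=\sqrt{d/2}+O(1)$ and
$$2m\leq\ell\leq m(m-15)<(m-4)(m-6)-5m.$$

{\it The first solid torus.} Apply \rl{cap} to $T_0$ and the images of the
cycles $Z_0$ and $\sig^3Z_0$ of $G_0$. Give the four new vertices the color $4$.
Starting from this solid torus, we perform the steps $0,\dots,\ell-1$ by
layering. Each step involves exactly one of the two boundary vertices of color
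$4$. We renew such a vertex as soon as it has been involved in $m-11$ steps, and
we give its replacement the color $4$.

We have to check that the new edge of each flip is not yet an edge of the solid
torus. For ordinary edges this is \rl{edges}, because neither \rl{cap} nor a
renewal adds an ordinary edge. Now consider a boundary vertex of color $4$. Up
to a translation, it starts with the link of $E_0$ in $G$, and its $u$-th step
joins it to $A_{u+3}$, $B_{u+4}$, $C_{u+3}$, and $D_{u+4}$. So after $u$ steps
its neighbors of colors $0,\dots,3$ in the solid torus are
$$A_0,\dots,A_{u+3},\quad B_0,\dots,B_{u+4},\quad C_4,\dots,C_{u+3},\quad
D_4,\dots,D_{u+4}.$$
For $u\leq m-11$ each of these lists has at most $m-6$ consecutive indices, so
its members are distinct vertices. Hence all layerings are possible.

We obtain a triangulated solid torus $W$ with boundary $T_\ell$. Since the flips
lift to the cylinders $G_k$, the meridian of $W$ generates the subgroup
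$\pi_1(G_\ell)$ of $\pi_1(T_\ell)$. The complex $W$ has $4m-12$ vertices of
colors $0,\dots,3$ and at most $6+\ell/(m-11)=m+O(1)$ vertices of color $4$.

{\it The second solid torus.} The translates of the paths from \rl{wave}~(4)
join up into two disjoint infinite simple paths in $G_\ell$. Near $Z_t$ one of
them follows $\tau^t\alpha$ for even $t$ and $\tau^t\beta$ for odd $t$, and the
other does the opposite. Both paths are invariant under $\gamma$, so they
project to disjoint simple cycles in $T_\ell$. The class of each cycle generates
$\pi_1(T_\ell)/\pi_1(G_\ell)=\langle\gamma\rangle$. Therefore it forms a basis
of $\pi_1(T_\ell)$ together with the meridian of $W$.

Apply \rl{cap} to these two cycles, give the four new vertices the color $4$,
and glue the resulting solid torus to $W$. The union $K$ is a simplicial
complex. It consists of two solid tori whose meridians have intersection number
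$\pm1$, so it is a triangulated $3$-sphere. It has at most $5m+O(1)$ vertices.

{\it The degree.} The rainbow facets of $K$ that omit the color $4$ are the
tetrahedra 9 and 10 of the steps $0,\dots,\ell-1$. We show, using
\rl{basic}~(1), that they all have the same sign.

In \re{flips}, each of the pairs of tetrahedra
$$(1,2),\ (2,3),\ (3,4),\ (1,6),\ (5,6),\ (6,7),\ (7,8),\ (5,9),\ (6,10)$$
has a common triangle, and its two members omit different colors. Hence the ten
tetrahedra of step $k$ have a common sign $\delta_k$. Next,
$$A_0C_2D_4=\sig^{-4}\tau(A_4C_4D_5),\qquad A_0B_1C_4=\tau(A_0B_0C_2),$$
where $h(\sig^{-4}\tau)=m-8$ and $h(\tau)=m$. So tetrahedron 9 of step $k$
shares a triangle with tetrahedron 3 of step $k+m-8$, and tetrahedron 7 of step
$k$ shares a triangle with tetrahedron 9 of step $k+m$. Thus the sequence
$\delta_0,\dots,\delta_{\ell-1}$ has the coprime periods $m-8$ and $m$. Its
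length exceeds their sum, so it is constant by the theorem of Fine and Wilf
\cite{FW}.

By \re{degree} the coloring of $K$ has degree $2\ell$ for a suitable
orientation. If $d$ is even, we are done. If $d=2\ell-1$, we subdivide one
rainbow facet that omits the color $4$ by a new vertex of color $4$. This removes
one term from the sum \re{degree} for $j=4$ and adds none, so the degree becomes
$d$. In both cases the number of vertices is at most
$5m+O(1)=5\sqrt{d/2}+O(1)$.
\end{proof}

\section{Maps of large degree}

We end with the consequence of \rt{rainbow} for an arbitrary fixed dimension.
Let $\Cat_j=\frac1{j+1}\binom{2j}{j}$ denote the $j$-th Catalan number.

\begin{Cor}\label{C:catalan}
Fix $n\geq 1$ and put $k=\lceil n/2\rceil$. Then, as $d\to\infty$,
$$\lambda(n,d)\geq(n+2)\Big(\frac{d}{\Cat_{\lfloor n/2\rfloor+1}}\Big)^{1/k}
-O(1).$$
\end{Cor}

\begin{proof}
Consider a coloring of degree $d$ of an $n$-sphere with $N$ vertices. By
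Maclaurin's inequality,
$e_i(m_0,\dots,m_{n+1})\leq\binom{n+2}{i}\big(\frac{N}{n+2}\big)^i$. The largest
index in \re{bound} is $i=k$, and
$$\Big(1-\frac{2k}{n+2}\Big)\binom{n+2}{k}=\Cat_{\lfloor n/2\rfloor+1}$$
both for $n=2k-1$ and for $n=2k$. Hence
$d\leq\Cat_{\lfloor n/2\rfloor+1}\big(\frac{N}{n+2}\big)^k+O(N^{k-1})$, and the
statement follows.
\end{proof}

For $n=1,2,3$ the main term equals $3d$, $2d$, and $5\sqrt{d/2}$. In these
dimensions the bound is therefore sharp up to an additive constant: trivially
for $n=1$, by \cite{MS} for $n=2$, and by \rt{three} for $n=3$. We do not know
whether it is sharp for $n\geq 4$. The first open case is whether
$\lambda(4,d)$ is asymptotic to $6\sqrt{d/5}$.

\end{document}
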